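# A short proof of dimensional reduction for average-field anyons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Q. Yang proved that the Chern–Simons–Schrödinger model in a tight waveguide reduces to the one-dimensional defocusing quintic NLS. The reduction holds for ground state energies, for ground states and, under an assumed uniform $H^2$ bound, for the dynamics. We give a short proof of all three statements from one observation: the nonlinearity is a gradient, and it is a continuous polynomial map from the longitudinal energy space to $L^2$. The proof needs no uniform $H^2$ bound. It also gives an $O(\varepsilon)$ error for the ground state energy and improves the dynamical rate from $\varepsilon^{1/4}$ to $\varepsilon^{1/2}$.

## 1. Introduction

### 1.1. The model

We write $\|\cdot\|$ for the $L^2$ norm and $\langle g,h\rangle=\operatorname{Re}\int\bar g h$. All function spaces are regarded as real vector spaces. For $s=1,2$, let $\Sigma^s=\{g\in H^s:|\mathbf x|^sg\in L^2\}$, and let $\Sigma^{-1}$ be the dual of $\Sigma^1$.

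Fix $\beta\in\mathbb R$, put $\gamma=\pi\beta$, and let $0<\varepsilon\le1$. On $\mathbb R^2$, set
$$\mathbf k(x,y)=\frac{(-y,x)}{x^2+y^2},\qquad V_\varepsilon=x^2+\varepsilon^{-2}y^2 .$$
The average-field energy is
$$\mathcal E^{2D}_\varepsilon(\psi)=\int_{\mathbb R^2}\big|(-i\nabla+\beta\,\mathbf k*|\psi|^2)\psi\big|^2+V_\varepsilon|\psi|^2 .$$
Its flow is the Chern–Simons–Schrödinger equation
$$i\partial_t\psi=(-i\nabla+\beta\,\mathbf k*|\psi|^2)^2\psi-2\beta(\mathbf k*\mathbf J)\psi+V_\varepsilon\psi,\tag{1.1}$$
where $\mathbf J=\operatorname{Re}[\bar\psi(-i\nabla+\beta\,\mathbf k*|\psi|^2)\psi]$ and $\mathbf k*\mathbf J=k_1*J_1+k_2*J_2$.

Let $H_x=-\partial_x^2+x^2$ and $H_y=-\partial_y^2+y^2$. The limiting energy and equation are
$$\mathcal E^{1D}(\varphi)=\int_{\mathbb R}|\varphi'|^2+x^2|\varphi|^2+\frac{\gamma^2}3|\varphi|^6,\qquad i\partial_t\varphi=H_x\varphi+\gamma^2|\varphi|^4\varphi.\tag{1.2}$$
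Let $E^{2D}_\varepsilon$ and $E^{1D}$ be the infima of the two energies over $L^2$-normalized functions in their natural domain $\Sigma^1$. The transverse ground state is $u_\varepsilon(y)=(\pi\varepsilon)^{-1/4}e^{-y^2/(2\varepsilon)}$, and we write $u=u_1$.

As in [Y], we change gauge and rescale. With $S(x,y)=\arctan(y/x)$, put
$$(R_\varepsilon\psi)(x,y)=\varepsilon^{1/4}\psi(x,\sqrt\varepsilon\,y),\qquad G_\varepsilon\psi=R_\varepsilon\big(e^{i\beta S*|\psi|^2}\psi\big).$$
The map $R_\varepsilon$ is unitary and sends $v(x)u_\varepsilon(y)$ to $v(x)u(y)$. For $\Phi(t)=e^{it/\varepsilon}G_\varepsilon\psi(t)$, equation (1.1) becomes
$$i\partial_t\Phi=L_\varepsilon\Phi+f(\Phi),\qquad L_\varepsilon=H_x+\varepsilon^{-1}(H_y-1).\tag{1.3}$$
The nonlinearity does not depend on $\varepsilon$:
$$f(\Phi)=a^2\Phi-2ia\,\partial_x\Phi-i(\partial_xa)\Phi+2\gamma\,\big[K(j+a|\Phi|^2)\big]\Phi,\tag{1.4}$$
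where
$$(Kg)(x,y)=\int\operatorname{sgn}(y-y')\,g(x,y')\,dy',\qquad a=-\gamma K|\Phi|^2,\qquad j=\operatorname{Im}(\bar\Phi\,\partial_x\Phi).$$
The function called $\phi_\varepsilon$ in [Y] is $e^{-it/\varepsilon}\Phi$.

A *solution* on $[0,T]$ means a distributional solution that is continuous in $L^2$ and bounded in $\Sigma^1$. The equivalence of (1.1) and (1.3) is part of the setting of [Y]. For completeness, the Appendix verifies it in this class.

### 1.2. Previous results

Rougerie and Yang [RY] derived (1.2) formally. The only rigorous derivation I know is that of Yang [Y, Theorems 1.2, 1.3 and 1.6], who proved the following.

* **(Y1)** $E^{2D}_\varepsilon-\varepsilon^{-1}\to E^{1D}$ as $\varepsilon\to0$.
* **(Y2)** If $\Psi_\varepsilon$ are 2D minimizers, then $\|\Psi_\varepsilon-\varphi_*u_\varepsilon\|\to0$ along some sequence $\varepsilon\to0$, for some 1D minimizer $\varphi_*$.
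* **(Y3)** Let $\varphi_0\in\Sigma^2(\mathbb R)$ be normalized, and let $\varphi$ solve (1.2) with datum $\varphi_0$. Assume that, for small $\varepsilon$, (1.3) with datum $\varphi_0u$ has a unique solution in $C([0,T];\Sigma^2)$, *bounded in that space uniformly in $\varepsilon$*. Then, uniformly on $[0,T]$,
$$\|\Phi-\varphi u\|\le C_T\,\varepsilon^{1/4}\qquad\text{and}\qquad\|\psi-e^{-it/\varepsilon}\varphi u_\varepsilon\|\to0 .$$

The uniform bound in (Y3) is left open in [Y].

### 1.3. Results

**Theorem 1 (ground states).** There is a constant $C=C(\beta)$ such that
$$E^{1D}-C\varepsilon\le E^{2D}_\varepsilon-\varepsilon^{-1}\le E^{1D}.$$
If $\Psi_\varepsilon$ are 2D minimizers, then every sequence $\varepsilon\to0$ has a subsequence along which $\|\Psi_\varepsilon-\varphi_*u_\varepsilon\|\to0$, for some 1D minimizer $\varphi_*$.

**Theorem 2 (dynamics).** Let $\varphi_0\in\Sigma^1(\mathbb R)$ be normalized, and let $\varphi$ solve (1.2) with datum $\varphi_0$. Let $\Phi$ solve (1.3) on $[0,T]$ with datum $\varphi_0u$, and let $\psi$ be the corresponding solution of (1.1). Suppose that
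$$\mathcal E^{2D}_\varepsilon(\psi(t))\le\mathcal E^{2D}_\varepsilon(\psi(0))\quad\text{for all }t\in[0,T].\tag{1.5}$$
This is automatic if $\Phi\in C([0,T];\Sigma^2)$. Then, for all $t\in[0,T]$,
$$\|\Phi(t)-\varphi(t)u\|+\|\psi(t)-e^{-it/\varepsilon}\varphi(t)u_\varepsilon\|\le Ce^{Ct}\varepsilon^{1/4},$$
where $C$ depends only on $\beta$ and $\mathcal E^{1D}(\varphi_0)$.

Theorem 1 contains (Y1) and (Y2), and adds a rate. Theorem 2 contains (Y3), removes the uniform $\Sigma^2$ bound, and allows all finite-energy $\varphi_0$.

Section 5 gives two complements that are not needed for (Y1)–(Y3). The rate improves to $\varepsilon^{1/2}$ when $\varphi_0\in\Sigma^2$, and solutions satisfying (1.5) exist for all time.

### 1.4. What is simpler

The proof of (Y1) and (Y2) in [Y] truncates the problem to strips and makes a second gauge transformation on each strip. It then extracts limits in weighted Sobolev spaces and matches them by a diagonal argument. The proof of (Y3) computes the projected nonlinearity, estimates five differences of nonlinear terms with the help of the $H^2$ assumption, and applies Strichartz estimates.

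Lemma 1 below replaces these steps. The map $f$ loses one derivative. But $f$ is a gradient, so its linearization is symmetric, and the lost derivative can be put on the test function. The energy asymptotics then follow by completing a square, and the dynamics by Gronwall's inequality.

The gauge and the two integrals in Lemma 2(a) come from [RY, Y]. Controlling the excited transverse modes by the energy is standard, and is done in [Y] and [MR]. For the cubic NLS in a waveguide of width $\delta$, Méhats and Raymond [MR] obtained the rates $\delta^{1/2}$ for $H^1$ data and $\delta$ for $H^2$ data. Our rates are the analogues, with $\delta=\sqrt\varepsilon$.

Besides Sobolev embeddings and the compactness of $\Sigma^1\subset L^2$, we use two textbook facts.

* **(F1)** For $\varphi_0\in\Sigma^1(\mathbb R)$, equation (1.2) has a unique solution in $C(\mathbb R;\Sigma^1)$, and it conserves $\|\varphi\|$ and $\mathcal E^{1D}(\varphi)$. See [Caz, §9.2] or [Car].
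* **(F2)** If $g\in L^2(0,T;\Sigma^1)$ and $\partial_tg\in L^2(0,T;\Sigma^{-1})$, then $\|g\|^2$ is absolutely continuous, with derivative $2\langle\partial_tg,g\rangle=2\langle i\partial_tg,ig\rangle$. See [T, Ch. III, Lemma 1.2].

## 2. Three lemmas

Let $X$ be the space of $\Phi\in L^2(\mathbb R^2)$ with
$$\|\Phi\|_X^2=\|\partial_x\Phi\|^2+\|x\Phi\|^2<\infty .$$
Since $H_x\ge1$, we have $\|\Phi\|\le\|\Phi\|_X$. We give $\Sigma^1(\mathbb R)$ the norm $\|v\|_{\Sigma^1}=\|vu\|_X$. Define
$$W(\Phi)=\int 2aj+a^2|\Phi|^2,\qquad q(\Phi)=\|\partial_y\Phi\|^2+\|y\Phi\|^2-\|\Phi\|^2 .$$
The energy of (1.3) is
$$F_\varepsilon(\Phi)=\frac{q(\Phi)}\varepsilon+\|(-i\partial_x+a)\Phi\|^2+\|x\Phi\|^2=\frac{q(\Phi)}\varepsilon+\|\Phi\|_X^2+W(\Phi).$$

For $\Phi\in X$, a weight $\omega(y)\ge0$ and a bounded real function $b(x,y)$, we have
$$\sup_x\int\omega|\Phi|^2\,dy\le\|\omega\Phi\|\,\|(-i\partial_x+b)\Phi\|.\tag{2.1}$$
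Indeed, for almost every $y$,
$$\sup_x|\Phi|^2\le\frac12\int\big|\partial_x|\Phi|^2\big|\,dx=\int\big|\operatorname{Re}[\bar\Phi(\partial_x+ib)\Phi]\big|\,dx .$$
Multiplying by $\omega$, integrating in $y$ and using Cauchy–Schwarz gives (2.1). In particular, $\|\Phi\|_{L^\infty_xL^2_y}\le\|\Phi\|_X$, and $a$ is bounded.

**Lemma 1 (key lemma).** The maps $W:X\to\mathbb R$ and $f:X\to L^2$ are smooth, and $dW(\Phi)h=2\langle f(\Phi),h\rangle$. If $\|\Phi_0\|_X,\|\Phi_1\|_X\le M$ and $h\in X$, then
$$|W(\Phi_1)-W(\Phi_0)|\le C_M\|\Phi_1-\Phi_0\|,\tag{2.2}$$
$$|\langle f(\Phi_1)-f(\Phi_0),h\rangle|\le C_M\|\Phi_1-\Phi_0\|\,\|h\|_X.\tag{2.3}$$

Note that only the $L^2$ norm of $\Phi_1-\Phi_0$ appears on the right.

*Proof.* We have $\partial_xa=-2\gamma K\operatorname{Re}(\bar\Phi\,\partial_x\Phi)$. So $f(\Phi)$ is a linear combination of expressions
$$K(g_1g_2)\,g_3,\qquad K(g_1g_2)\,K(g_3g_4)\,g_5,\qquad K\big(K(g_1g_2)\,g_3g_4\big)\,g_5 ,$$
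where each $g_l$ is $\Phi$ or $\bar\Phi$, except that at most one factor carries a derivative $\partial_x$.

Since $\|Kg\|_{L^\infty_y}\le\|g\|_{L^1_y}$, at fixed $x$ each expression has $L^2_y$ norm at most $\prod_l\|g_l\|_{L^2_y}$. Estimate one factor in $L^2_xL^2_y$, choosing the differentiated one if there is one, and the others in $L^\infty_xL^2_y$. This shows that $f$ is a sum of bounded real-multilinear maps $X^3\to L^2$ and $X^5\to L^2$, evaluated on the diagonal. Hence $f$ is smooth, and
$$\|f(\Phi)\|\le C_M,\qquad\|df(\Phi)h\|\le C_M\|h\|_X\qquad\text{if }\|\Phi\|_X\le M.\tag{2.4}$$
For the same reason, $W(\Phi)=\langle\Phi,a^2\Phi-2ia\,\partial_x\Phi\rangle$ is smooth.

Now differentiate $W(\Phi)=\|(-i\partial_x+a)\Phi\|^2-\|\partial_x\Phi\|^2$ in the direction $h$. With $a$ frozen, we get
$$2\langle a^2\Phi-2ia\,\partial_x\Phi-i(\partial_xa)\Phi,\,h\rangle .$$
The variation of $a$ is $-2\gamma K\operatorname{Re}(\bar\Phi h)$. As $K$ is antisymmetric, it contributes
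$$-4\gamma\int(j+a|\Phi|^2)\,K\operatorname{Re}(\bar\Phi h)=2\big\langle2\gamma[K(j+a|\Phi|^2)]\Phi,\,h\big\rangle .$$
Thus $dW(\Phi)h=2\langle f(\Phi),h\rangle$. It follows that $\langle df(\Phi)g,h\rangle=\frac12d^2W(\Phi)(g,h)$ is symmetric in $g$ and $h$.

With $g=\Phi_1-\Phi_0$ and $\Phi_s=\Phi_0+sg$, we therefore have
$$W(\Phi_1)-W(\Phi_0)=2\int_0^1\langle f(\Phi_s),g\rangle\,ds,\qquad\langle f(\Phi_1)-f(\Phi_0),h\rangle=\int_0^1\langle df(\Phi_s)h,g\rangle\,ds .$$
Both estimates now follow from (2.4). ∎

From now on we decompose $\Phi\in\Sigma^1(\mathbb R^2)$ as
$$\Phi=vu+r,\qquad v(x)=\int\Phi(x,y)u(y)\,dy .$$
This decomposition is orthogonal both in $L^2$ and in $X$.

**Lemma 2.**

(a) For $v,h\in\Sigma^1(\mathbb R)$,
$$F_\varepsilon(vu)=\|vu\|_X^2+W(vu)=\mathcal E^{1D}(v),\qquad\langle f(vu),hu\rangle=\gamma^2\langle|v|^4v,h\rangle .$$

(b) If $\Phi\in\Sigma^1(\mathbb R^2)$ and $\|\Phi\|\le1$, then
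$$\|vu\|_X^2\le\|\Phi\|_X^2\le(1+|\gamma|)^2F_\varepsilon(\Phi),\qquad2\|r\|^2\le q(\Phi)\le\varepsilon F_\varepsilon(\Phi).$$

*Proof.* (a) The function $\kappa=K(u^2)$ increases from $-1$ to $1$, and $\kappa'=2u^2$. Hence $\int\kappa u^2=0$ and $\int\kappa^2u^2=\frac13$. For $\Phi=vu$ we have $q=0$, $a=-\gamma|v|^2\kappa$ and $j=\operatorname{Im}(\bar vv')u^2$. So
$$W(vu)=\frac{\gamma^2}3\int|v|^6 .$$
This gives the first formula. Differentiating it in $v$ gives the second.

(b) The two lowest eigenvalues of $H_y$ are $1$ and $3$, so $q(\Phi)\ge2\|r\|^2$. Thus all three terms in the first expression for $F_\varepsilon$ are nonnegative. By (2.1) with $\omega=1$ and $b=a$,
$$\|a\|_\infty\le|\gamma|\,\|(-i\partial_x+a)\Phi\| .$$
Therefore $\|\partial_x\Phi\|\le(1+|\gamma|)\|(-i\partial_x+a)\Phi\|$, and (b) follows. ∎

The last lemma translates back to the original variables.

**Lemma 3.** The map $G_\varepsilon$ is a bijection of $\Sigma^1(\mathbb R^2)$ that preserves the $L^2$ norm, and
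$$\mathcal E^{2D}_\varepsilon(\psi)=\varepsilon^{-1}\|\psi\|^2+F_\varepsilon(G_\varepsilon\psi).\tag{2.5}$$
If $\|\psi\|=1$ and $F_\varepsilon(G_\varepsilon\psi)\le M$, then
$$\|G_\varepsilon\psi-R_\varepsilon\psi\|\le C_M\sqrt\varepsilon\,(1+|\log\varepsilon|).\tag{2.6}$$

*Proof.* The bounded function $S$ has gradient $\mathbf k$ off the line $x=0$, and it jumps by $\pi\operatorname{sgn}y$ across that line. So, in distributions,
$$\nabla(S*g)=\mathbf k*g+\pi(Kg,0)\qquad\text{for }g\in L^1(\mathbb R^2).\tag{2.7}$$
Take $g=|\psi|^2\in L^1\cap L^3$. The first term on the right is bounded because $\mathbf k\in L^{3/2}+L^\infty$, and the second is bounded by (2.1). Thus $\sigma=\beta S*|\psi|^2$ is Lipschitz. Since $\sigma$ depends only on $|\psi|$, the map $\psi\mapsto e^{i\sigma}\psi$ is a bijection of $\Sigma^1$. Moreover,
$$e^{i\sigma}(-i\nabla+\beta\,\mathbf k*|\psi|^2)\psi=\big(-i\nabla-\gamma(K|\psi|^2,0)\big)(e^{i\sigma}\psi).$$
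Rescaling $y$ gives (2.5).

For (2.6), write $\Phi=G_\varepsilon\psi=e^{i\beta\theta}R_\varepsilon\psi$, where
$$\theta(x,y)=\iint\arctan\frac{\sqrt\varepsilon\,(y-y')}{x-x'}\;|\Phi(x',y')|^2\,dx'dy' .$$
Let $\omega(y)=1+|y|$ and $m(x)=\int\omega|\Phi|^2dy$. Lemma 2(b) bounds $\|\omega\Phi\|$ and $\|\partial_x\Phi\|$, so by (2.1) we have $\|m\|_{L^1}+\|m\|_{L^\infty}\le C_M$. Using $|y-y'|\le\omega(y)\omega(y')$ and splitting the integral at $|x-x'|=1$, we get
$$|\theta(x,y)|\le\omega(y)\int\min\Big(2,\frac{\sqrt\varepsilon}{|x-x'|}\Big)m(x')\,dx'\le C_M\,\omega(y)\sqrt\varepsilon\,(1+|\log\varepsilon|).$$
Finally, $\|G_\varepsilon\psi-R_\varepsilon\psi\|\le|\beta|\,\|\theta\Phi\|$. ∎

## 3. Proof of Theorem 1

By (2.5), $E^{2D}_\varepsilon-\varepsilon^{-1}$ is the infimum of $F_\varepsilon$ over normalized $\Phi\in\Sigma^1$. The upper bound follows from $F_\varepsilon(vu)=\mathcal E^{1D}(v)$.

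For the lower bound, it suffices to consider normalized $\Phi=vu+r$ with $F_\varepsilon(\Phi)\le E^{1D}+1$. By Lemma 2(b), $\Phi$ and $vu$ lie in a ball of $X$ whose radius depends only on $\beta$. So (2.2) gives $W(\Phi)\ge W(vu)-C\|r\|$, and Lemma 2 yields
$$F_\varepsilon(\Phi)\ge\mathcal E^{1D}(v)+\frac2\varepsilon\|r\|^2-C\|r\|.\tag{3.1}$$
Since $\|v\|^2=1-\|r\|^2\le1$, we have
$$\mathcal E^{1D}(v)\ge\|v\|^6E^{1D}\ge(1-3\|r\|)E^{1D}.$$
With $C'=C+3E^{1D}$, completing the square gives
$$F_\varepsilon(\Phi)\ge E^{1D}+\frac2\varepsilon\|r\|^2-C'\|r\|\ge E^{1D}-\frac{C'^2}8\,\varepsilon .$$

Now let $\Psi_\varepsilon$ be minimizers, and write $G_\varepsilon\Psi_\varepsilon=v_\varepsilon u+r_\varepsilon$. Then $F_\varepsilon(G_\varepsilon\Psi_\varepsilon)\le E^{1D}$. Lemma 2(b) gives $\|r_\varepsilon\|\to0$, so $\|v_\varepsilon\|\to1$, and (3.1) gives $\limsup\mathcal E^{1D}(v_\varepsilon)\le E^{1D}$.

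Along a subsequence, $v_\varepsilon$ therefore converges to some $\varphi_*$, weakly in $\Sigma^1$ and strongly in $L^2$. The limit is normalized, and it is a minimizer by weak lower semicontinuity. By (2.6),
$$\|\Psi_\varepsilon-\varphi_*u_\varepsilon\|\le\|R_\varepsilon\Psi_\varepsilon-G_\varepsilon\Psi_\varepsilon\|+\|r_\varepsilon\|+\|v_\varepsilon-\varphi_*\|\to0.\qquad∎$$

## 4. Proof of Theorem 2

**Conservation laws.** By Lemma 1, $dF_\varepsilon(\Phi)h=2\langle L_\varepsilon\Phi+f(\Phi),h\rangle$ on $\Sigma^1$. By (1.3) and (2.4), $\partial_t\Phi\in L^\infty(0,T;\Sigma^{-1})$, so (F2) applies. Since $F_\varepsilon$ is invariant under constant phases,
$$\frac d{dt}\|\Phi\|^2=dF_\varepsilon(\Phi)(i\Phi)=0 .$$
Thus $\|\Phi(t)\|=1$. By (2.5), condition (1.5) is then equivalent to
$$F_\varepsilon(\Phi(t))\le F_\varepsilon(\varphi_0u)=\mathcal E^{1D}(\varphi_0).\tag{4.1}$$

Suppose that $\Phi\in C([0,T];\Sigma^2)$. Then $\Phi\in C^1([0,T];L^2)$ by (1.3). With $\Phi_s=(1-s)\Phi(t)+s\Phi(t')$, we have
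$$F_\varepsilon(\Phi(t'))-F_\varepsilon(\Phi(t))=2\int_0^1\big\langle L_\varepsilon\Phi_s+f(\Phi_s),\,\Phi(t')-\Phi(t)\big\rangle\,ds .$$
Dividing by $t'-t$ and letting $t'\to t$ gives $\frac d{dt}F_\varepsilon(\Phi)=2\langle i\partial_t\Phi,\partial_t\Phi\rangle=0$. So (4.1) is automatic in this case.

**The estimate.** Below, $C$ depends only on $\beta$ and $\mathcal E^{1D}(\varphi_0)$. Write $\Phi=vu+r$ and $w=v-\varphi$. By (4.1), Lemma 2(b) and (F1),
$$\|\Phi\|_X+\|v\|_{\Sigma^1}+\|\varphi\|_{\Sigma^1}\le C,\qquad\|r\|\le C\sqrt\varepsilon.\tag{4.2}$$
In particular, $v$ and $\varphi$ are bounded in $L^\infty(\mathbb R)$.

Test (1.3) against $hu$, where $h\in\Sigma^1(\mathbb R)$. The term containing $\varepsilon^{-1}$ vanishes because $H_yu=u$. Subtracting (1.2) and using Lemma 2(a), we obtain
$$\langle i\partial_tw,h\rangle=\langle H_xw,h\rangle+\gamma^2\big\langle|v|^4v-|\varphi|^4\varphi,\,h\big\rangle+\big\langle f(\Phi)-f(vu),\,hu\big\rangle .$$
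Take $h=iw$. On the right, the first term vanishes, the second is at most $C\|w\|^2$, and the third is bounded by (2.3). By (F2),
$$\frac d{dt}\|w\|^2\le C\|w\|^2+C\|r\|\,\|w\|_{\Sigma^1}.\tag{4.3}$$
By (4.2), the last term is at most $C\sqrt\varepsilon$. Since $w(0)=0$, Gronwall's inequality gives $\|w(t)\|^2\le e^{Ct}\sqrt\varepsilon$. Hence
$$\|\Phi-\varphi u\|\le\|w\|+\|r\|\le Ce^{Ct}\varepsilon^{1/4}.$$
Finally, by (2.6),
$$\|\psi-e^{-it/\varepsilon}\varphi u_\varepsilon\|\le\|\Phi-\varphi u\|+C\sqrt\varepsilon\,(1+|\log\varepsilon|),\tag{4.4}$$
and the last term is at most $C\varepsilon^{1/4}$. ∎

This completes the proof of (Y1)–(Y3).

## 5. Two complements

**Proposition 3 (better rate).** In Theorem 2, suppose that $\varphi_0\in\Sigma^2(\mathbb R)$. Then, on $[0,T]$,
$$\|\Phi-\varphi u\|\le C_T\sqrt\varepsilon,\qquad\|\psi-e^{-it/\varepsilon}\varphi u_\varepsilon\|\le C_T\sqrt\varepsilon\,(1+|\log\varepsilon|),$$
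where $C_T$ depends only on $\beta$, $\varphi_0$ and $T$.

*Proof.* The 1D flow preserves $\Sigma^2$, by the usual argument. The group $e^{-itH_x}$ is bounded on the algebra $\Sigma^2(\mathbb R)$, and $\||\varphi|^4\varphi\|_{\Sigma^2}\le C\|\varphi\|_{H^1}^4\|\varphi\|_{\Sigma^2}$. So Duhamel's formula and Gronwall's inequality show that the local $\Sigma^2$ solution is global, with $\|H_x\varphi(t)\|\le C_T$ on $[0,T]$.

Put $z=\Phi-\varphi u=wu+r$. By (4.1) and (F1), $F_\varepsilon(\Phi)\le F_\varepsilon(\varphi u)$ at each time. Expanding $\|\varphi u+z\|_X^2$ and using (2.2), we get
$$\frac2\varepsilon\|r\|^2+\|z\|_X^2\le-2\langle(H_x\varphi)u,z\rangle+W(\varphi u)-W(\Phi)\le C_T\|z\| .$$
Since $\|w\|_{\Sigma^1}\le\|z\|_X$ and $\|z\|\le\|w\|+C\sqrt\varepsilon$, it follows that
$$\|r\|\,\|w\|_{\Sigma^1}\le C_T\sqrt\varepsilon\,\|z\|\le C_T(\|w\|^2+\varepsilon).$$
Inserting this in (4.3) gives $\|w\|^2\le C_T\varepsilon$. We conclude by (4.2) and (4.4). ∎

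**Proposition 4 (existence).** For every $\varepsilon$ and every normalized $\varphi_0\in\Sigma^1(\mathbb R)$, equation (1.3) has a solution on $[0,\infty)$ with datum $\varphi_0u$ that satisfies (1.5).

*Proof.* We use Galerkin's method. Let $\Pi_N$ be the projection onto the span of products of Hermite functions of degree at most $N$ in each variable. It commutes with $L_\varepsilon$. The ODE
$$i\partial_t\Phi_N=L_\varepsilon\Phi_N+\Pi_Nf(\Phi_N),\qquad\Phi_N(0)=\Pi_N(\varphi_0u),$$
conserves $\|\Phi_N\|$ and $F_\varepsilon(\Phi_N)$, as in Section 4, and so has a global solution. Also $\Phi_N(0)\to\varphi_0u$ in $\Sigma^1$.

By Lemma 2(b) and (2.4), $\Phi_N$ is bounded in $\Sigma^1$ and $\partial_t\Phi_N$ is bounded in $\Sigma^{-1}$, uniformly in $N$ and $t$. By Arzelà–Ascoli, a subsequence converges in $L^2$, locally uniformly in time, to some $\Phi$ that is bounded in $\Sigma^1$.

By (2.3), $f(\Phi_N)\to f(\Phi)$ in $\Sigma^{-1}$, locally uniformly in time, so $\Phi$ solves (1.3). By (2.2), $W(\Phi_N(t))\to W(\Phi(t))$ for every $t$. The other terms of $F_\varepsilon$ are weakly lower semicontinuous, so (4.1) holds. ∎

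We do not claim that these solutions are unique, or that the uniform $\Sigma^2$ bound of (Y3) holds. Neither is needed, since Theorem 2 applies to every solution satisfying (1.5).

## Appendix. Equivalence of (1.1) and (1.3)

This is the usual gauge covariance. Undo the rescaling and the factor $e^{it/\varepsilon}$ in (1.3). Both equations then have the form
$$i\partial_t\chi=(-i\nabla+\mathbf B)^2\chi+(V_\varepsilon+U)\chi .$$
With $\rho=|\chi|^2$ and $\mathbf J=\operatorname{Re}[\bar\chi(-i\nabla+\mathbf B)\chi]$, the potentials for (1.1) and (1.3) are respectively
$$(\mathbf B_0,U_0)=(\beta\,\mathbf k*\rho,\;-2\beta\,\mathbf k*\mathbf J),\qquad(\mathbf B_1,U_1)=\big((-\gamma K\rho,0),\;2\gamma KJ_1\big).$$

Let $\chi$ solve either equation. The following bounds hold uniformly in time.

* $\mathbf B_0,\mathbf B_1\in L^\infty$, as in Lemma 3. Hence $\mathbf J\in L^1\cap L^{3/2}$.
* $U_0\in L^2+L^\infty$, by Young's inequality, since $\mathbf k\in L^{6/5}+L^\infty$.
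* $U_1\in L^2_xL^\infty_y$, by (2.1).

So $\partial_t\chi\in L^\infty(0,T;\Sigma^{-1})$, and the weak formulation extends to compactly supported test functions in $H^1((0,T)\times\mathbb R^2)$.

Pairing the equation with $i\eta\chi$, for real $\eta\in W^{1,\infty}(\mathbb R^2)$, gives the continuity equation
$$\frac d{dt}\int\eta\rho=2\int\nabla\eta\cdot\mathbf J .$$
Take $\eta=S*\eta_0$ with $\eta_0\in C_c^\infty(\mathbb R^2)$. Since $S$ is even, $\sigma=\beta S*\rho$ satisfies $\partial_t\sigma=-2\beta\operatorname{div}(S*\mathbf J)$. By (2.7),
$$\nabla\sigma=\mathbf B_0-\mathbf B_1,\qquad\partial_t\sigma=U_0-U_1 .$$
Consequently,
$$(-i\nabla+\mathbf B_1)e^{i\sigma}=e^{i\sigma}(-i\nabla+\mathbf B_0),\qquad(i\partial_t-U_1)e^{i\sigma}=e^{i\sigma}(i\partial_t-U_0).$$
In particular, $\rho$ and $\mathbf J$ are the same in both gauges.

For $\zeta\in C_c^\infty((0,T)\times\mathbb R^2)$, the functions $e^{\pm i\sigma}\zeta$ are in $H^1$ and so are admissible test functions. Inserting them shows that multiplication by $e^{i\sigma}$ takes solutions of the first equation to solutions of the second, and that $e^{-i\sigma}$ does the reverse. Continuity in $L^2$ is preserved because $\|\sigma(t)-\sigma(t')\|_\infty\le C\|\rho(t)-\rho(t')\|_{L^1}$. ∎
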